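\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{BNassump}{Bounded-noise assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\ent}{\mathbb Z}
\newcommand{\nat}{\mathbb N}
\newcommand{\real}{\mathbb R}
\newcommand{\prob}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\muinv}{\mu_{\mathrm{inv}}^{(0)}}
\newcommand{\dzero}{\delta^{(0)}}
\newcommand{\norm}[1]{\lvert #1\rvert}
\newcommand{\dnorm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\extent}{extent}

\title{Exponential convergence in perturbed eroders:\\ a short proof}
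\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider monotonic binary cellular automata that satisfy Toom's erosion
criterion and are perturbed by a small noise. De Maere and Ponselet proved
that these processes converge exponentially fast to equilibrium when the
initial condition is close to the stable configuration. We give a short and
self-contained proof of their theorem. The construction of Toom graphs is
replaced with an induction that deletes one point at a time from a cluster
of `ones', and the perturbative expansion is replaced with a coupling.

The same argument yields Toom's stability estimate, the exponential decay of
correlations and, in every dimension, Ponselet's upper bound on the
probability of a block of cells in the minority state.
\end{abstract}

\section*{Introduction}

A probabilistic cellular automaton (PCA) is a lattice of cells that are
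updated in parallel by a local random rule. Under strong noise it forgets
its initial condition. Under weak noise it may have several invariant
measures, and one would like to know whether they behave like the pure phases
of an equilibrium model at low temperature.

The best understood examples are the perturbations of eroders, the cellular
automata (CA) in which every finite island of `ones' in a sea of `zeros'
eventually disappears. Toom \cite{To80} proved that, for monotonic binary
eroders, the state $0$ remains dominant forever if the noise is small.
Berezner, Krutina and Malyshev \cite{BeKrMa93} obtained exponential
convergence to equilibrium for some of these models. De Maere and Ponselet
\cite{deMPo12} removed the restriction on the eroder, and Ponselet's thesis
\cite[Chapter~8]{Po13} contains the form of their theorem that we prove here.
The thesis also bounds, in dimension $2$, the probability that a connected
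block is entirely in state $1$ \cite[Chapter~5]{Po13}. This complements a
lower bound of Fern\'andez and Toom \cite{FeTo03}.

The proof of convergence in \cite{deMPo12,Po13} has two layers. The first is
Toom's construction of a graph that accounts for a single `one'. It
partitions each time slice into classes, organizes the classes into a forest,
and routes poles along trees of neighboring classes. This construction has
been reworked several times \cite{BeSi88,LeMaSp90,Ga21,SwSzTo22}. The
simplest versions that we know are those of G\'acs \cite{Ga21}, for the
North-East-Center rule, and of Swart, Szab\'o and Toninelli \cite{SwSzTo22},
for all eroders. Both still grow a graph backward in time by successive
refinements. Bramson and Gray \cite{BrGr91} use renormalization instead. The
second layer attaches such graphs to the points of a path, discards those
that overlap, and sums an expansion of the transfer operator over paths and
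graphs. Hartarsky and Toninelli \cite[Section~9]{HaTo22} also chain Toom
contours along paths, and so control space-time clusters under independent
noise. Their work is the closest precursor of our
Proposition~\ref{prop:cluster}.

Here one lemma, Lemma~\ref{lemma:key}, replaces both layers. It applies to
points placed anywhere in a connected set of `ones', so that the two ends of
a long path are no harder to treat than a single point. We prove it by
deleting a latest point of the set and applying the induction hypothesis to
the remaining components.

Several ingredients are borrowed. The linear functionals, the poles, their
extent and the Peierls estimate come from Toom \cite{To80}. The aim of
finding a connected `explanation' with a positive fraction of errors is that
of \cite{BeSi88,Ga21}; see \cite{Pn26} for a recent version, stated for time
slices with arbitrary poles. Our way of sharing poles among components is the
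case of a star in the Spanning Lemma of \cite{Ga21}. The coupling is the
usual disagreement argument \cite{BeMa94,MaSaTa17}. To our knowledge, the
induction in Lemma~\ref{lemma:key} is new. No result from these papers is
used in the proofs.

Section~\ref{sec:results} states the results. Sections~\ref{sec:clusters}
and~\ref{sec:exp} prove the convergence theorem, and
Sections~\ref{sec:decay} and~\ref{sec:block} deal with correlations and with
blocks.

\section{Formalism and results}\label{sec:results}

\subsection{Definitions and notations}

Let $d\geq 1$ and $X=\{0,1\}^{\ent^d}$. A \emph{monotonic binary CA} is given
by a finite neighborhood $\mathcal U\subset\ent^d$ and a non-constant,
non-decreasing function $\varphi:\{0,1\}^{\mathcal U}\to\{0,1\}$. A set
$\mathcal Z\subseteq\mathcal U$ is a \emph{zero-set} if $\varphi$ vanishes on
every configuration that vanishes on $\mathcal Z$. Let
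$\mathcal Z_1,\dotsc,\mathcal Z_m$ be the minimal zero-sets.

\begin{defin}[erosion criterion]
The CA satisfies the \emph{erosion criterion} if
$\bigcap_{k=1}^m\conv(\mathcal Z_k)=\varnothing$.
\end{defin}

We fix such a CA throughout. Since $\varphi$ is not constant, the sets
$\mathcal Z_k$ are nonempty, and therefore $m\geq2$.

In an associated PCA, the cells are updated independently given the current
configuration $\omega$, and the cell $x$ takes the state $b$ with probability
$p(b\mid\omega_{x+\mathcal U})$.

\begin{BNassump}
If $b\neq\varphi(\omega_{\mathcal U})$, then
$p(b\mid\omega_{\mathcal U})\leq\epsilon$.
\end{BNassump}

The probabilities $p$ need not be monotonic or positive. We write $T$ for the
transfer operator, acting on measures and, by duality, on the space
$\mathcal C(X)$ of continuous functions. For $f\in\mathcal C(X)$, let
$\norm f_\infty$ be the supremum norm and let
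\[
\dnorm f=\sum_{x\in\ent^d}\ \sup_{\omega\in X}\norm{f(\omega)-f(\omega^x)},
\]
where $\omega^x$ is $\omega$ with the state at $x$ flipped. Let
$\mathcal B^{(0)}(K,\epsilon')$ be the set of probability measures $\mu$ on
$X$ such that
\[
\mu(\omega_x=1\ \forall x\in\Lambda)\leq K\epsilon'^{\,\norm\Lambda}
\quad\text{for all finite }\Lambda\subset\ent^d .
\]
The Dirac measure $\dzero$ on the configuration with `zeros' everywhere
belongs to $\mathcal B^{(0)}(1,0)$.

Points of space-time are written $v=(x,t)\in\ent^{d+1}$, and
$U(v)=(x+\mathcal U)\times\{t-1\}$. Distances and diameters refer to the
Manhattan norm $\dnorm\cdot_1$. We fix any integer
$\rho\geq1+2\max_{u\in\mathcal U}\dnorm u_1$ and call two distinct points
\emph{adjacent} if their distance is at most $\rho$. Paths, connected sets and
components refer to this relation. In particular, $v$ is adjacent to every
point of $U(v)$. All constants below depend only on the CA and on $\rho$.

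\subsection{Results}

\begin{thm}\label{thm:exp}
There exist $\epsilon_*>0$ and $\sigma\in(0,1)$ such that the following holds
for all $\epsilon,\epsilon'\in[0,\epsilon_*)$ and every PCA that satisfies
the Bounded-noise assumption. The sequence $T^n\dzero$ converges weakly to an
invariant measure $\muinv$. Moreover, for all $K\geq0$,
$\mu\in\mathcal B^{(0)}(K,\epsilon')$, $f\in\mathcal C(X)$ and $n\in\nat$,
\[
\norm{T^n\mu(f)-\muinv(f)}\leq K\dnorm f\,\sigma^n .
\]
\end{thm}

In \cite{Po13}, $\muinv$ is defined as a limit point of the Ces\`aro means of
$T^n\dzero$, which gives the same measure.

\begin{corollary}\label{cor:decay}
Let $\epsilon<\epsilon_*$ and let $f,g\in\mathcal C(X)$ have $\dnorm f$ and
$\dnorm g$ finite. If $f$ and $g$ depend on two sets of sites at distance $D$
from each other, then
\[
\norm{\muinv(fg)-\muinv(f)\muinv(g)}
\leq\frac2\sigma\bigl(\dnorm f\norm g_\infty+\norm f_\infty\dnorm g\bigr)\,
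\sigma^{D/(2\rho)} .
\]
For all $f,g\in\mathcal C(X)$ with $\dnorm g$ finite and all $n\in\nat$,
\[
\norm{\muinv(f\,T^ng)-\muinv(f)\muinv(g)}
\leq2\norm f_\infty\dnorm g\,\sigma^n .
\]
Finally, $\muinv$ is an extremal invariant measure.
\end{corollary}

The last result allows correlated noise. In a space-time configuration
$\omega\in\{0,1\}^{\ent^d\times\nat}$, a point $v$ with positive time
coordinate is an \emph{error point} if $\omega_v\neq\varphi(\omega_{U(v)})$.
Let $M_\epsilon^{(0)}$ be the set of laws under which $\omega$ vanishes at
time $0$ and every finite set $F$ consists of error points with probability
at most $\epsilon^{\norm F}$.

\begin{thm}\label{thm:block}
There exist $c>0$ and $C<\infty$ such that, for all $\epsilon\leq1/(2C)$, all
$\underline\mu\in M_\epsilon^{(0)}$ and all finite, nonempty and connected
sets $\Lambda\subset\ent^d\times\nat$,
\[
\underline\mu(\omega_v=1\ \forall v\in\Lambda)
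\leq(C\epsilon)^{c\diam(\Lambda)+1}.
\]
\end{thm}

\begin{rmk}
When $\Lambda$ is a singleton, this is Toom's theorem that the erosion
criterion implies stability. In \cite[Chapter~5]{Po13}, $d=2$ and $\Lambda$
lies in one time slice and is connected by steps in
$\mathcal U-\mathcal U$. Such sets are connected in our sense.
\end{rmk}

\section{Clusters of `ones'}\label{sec:clusters}

\subsection{The linear functionals}

The erosion criterion is used only in the following lemma, which goes back to
\cite{To80}.

\begin{lemma}\label{lemma:functionals}
There exist linear functionals $L_1,\dotsc,L_m$ on $\real^{d+1}$ such that
$\sum_kL_k=0$ and $L_k(u,-1)\geq1$ for all $k$ and all $u\in\mathcal Z_k$.
\end{lemma}

\begin{proof}
The compact convex set $\prod_k\conv(\mathcal Z_k)\subset(\real^d)^m$ does not
meet the diagonal subspace. Hence some linear functional
$(z_1,\dotsc,z_m)\mapsto\sum_k\ell_k(z_k)$ vanishes on the diagonal and has a
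positive minimum on that set. We scale it so that the minimum is $m$. With
$h_k=\min_{\mathcal Z_k}\ell_k$, this means that $\sum_k\ell_k=0$ and
$\sum_kh_k=m$. Take $L_k(x,t)=\ell_k(x)+(h_k-1)t$.
\end{proof}

\begin{example}[North-East-Center CA]
Let $\varphi$ be the majority on $\{(0,0),(1,0),(0,1)\}$. Its minimal
zero-sets are the three pairs of neighbors, and one can take the functionals
$-3x_1-t$, $-3x_2-t$ and $3x_1+3x_2+2t$.
\end{example}

The \emph{extent} of an $m$-tuple $\pi=(\pi_1,\dotsc,\pi_m)$ of points, called
\emph{poles}, is $\sum_kL_k(\pi_k)$. Since $\sum_kL_k=0$, it can be measured
from any origin $v$:
\begin{equation}\label{extent}
\extent(\pi)=\sum_{k=1}^mL_k(\pi_k-v).
\end{equation}
We choose an integer $M$ such that $\norm{L_k(u)}\leq M$ for all $k$ and all
$u$ with $\dnorm u_1\leq\rho$, and we set $A=mM+2$.

\subsection{The induction}

\begin{defin}[explained set]
Let $W,E\subseteq\ent^{d+1}$. We say that $W$ is \emph{explained by} $E$ if,
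for every $v\in W\setminus E$ and every $k$, the set $W$ contains a point of
$v+(\mathcal Z_k\times\{-1\})$. We choose one such point $w_k(v)$ and call it
the $k$-th \emph{parent} of $v$.
\end{defin}

Each parent is adjacent to $v$, is strictly earlier than $v$, and satisfies
\begin{equation}\label{parent}
L_k(w_k(v)-v)\geq1 .
\end{equation}
In the applications, $W$ is a set of `ones' and $E$ is a set of errors.
Indeed, if $\varphi(\omega_{U(v)})=1$, then each set
$v+(\mathcal Z_k\times\{-1\})$ contains a `one', by the definition of
zero-sets.

\begin{lemma}\label{lemma:key}
Let $W$ be a finite connected set explained by $E$, and let
$\pi_1,\dotsc,\pi_m\in W$. There exists a connected set $G\subseteq W$ that
contains all the $\pi_k$ and satisfies
\begin{equation}\label{key}
\norm G+\extent(\pi)\leq1+A\bigl(\norm{G\cap E}-1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $\norm W$. Let $v$ be a point of $W$ with maximal time
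coordinate. If $W=\{v\}$, then $v\in E$ and $\extent(\pi)=0$, so $G=W$ works.

Suppose that $\norm W\geq2$. We call \emph{pieces} the components of
$W\setminus\{v\}$ and, if $v\in E$, also the singleton $\{v\}$. The pieces are
disjoint, connected and smaller than $W$. Each of them is explained by $E$,
because $v$ is the parent of no point of $W$ and every point is adjacent to
its parents. Since $W$ is connected, each piece contains a point equal or
adjacent to $v$.

\emph{Moving the poles.} Let $I=\{k\mid\pi_k=v\}$ if $v\notin E$, and
$I=\varnothing$ if $v\in E$. Put $\pi'_k=w_k(v)$ for $k\in I$ and
$\pi'_k=\pi_k$ otherwise. Every $\pi'_k$ now lies in a piece and, by
\eqref{parent},
\[
\extent(\pi')\geq\extent(\pi)+\norm I .
\]

\emph{Sharing the poles.} Let $W_1,\dotsc,W_n$ be the pieces that contain at
least one of the $\pi'_k$. In each $W_i$, choose a point $q_i$ equal or
adjacent to $v$, and define poles $\pi^i$ in $W_i$ by
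\[
\pi^i_k=\begin{cases}\pi'_k&\text{if }\pi'_k\in W_i,\\
q_i&\text{otherwise.}\end{cases}
\]
Expand $\sum_i\extent(\pi^i)$ by means of \eqref{extent}. Each term
$L_k(\pi'_k-v)$ occurs exactly once. The other $m(n-1)$ terms have the form
$L_k(q_i-v)$ and are at least $-M$. Therefore
\begin{equation}\label{extentsplit}
\extent(\pi)\leq\extent(\pi')-\norm I
\leq\sum_{i=1}^n\extent(\pi^i)+mM(n-1)-\norm I .
\end{equation}

\emph{Gluing.} The induction hypothesis, applied to $W_i$ and $\pi^i$, gives
disjoint connected sets $G_i\subseteq W_i$. If $n=1$ and $I=\varnothing$, let
$G=G_1$. Otherwise let $G=\{v\}\cup G_1\cup\dotsb\cup G_n$. In the latter case
each $G_i$ contains a point equal or adjacent to $v$: it contains $q_i$ if
$n\geq2$, and it contains $w_k(v)$ for $k\in I$ if $n=1$. So in both cases
$G$ is connected and contains all the $\pi_k$, and
\begin{equation}\label{sizesplit}
\norm G\leq\sum_{i=1}^n\norm{G_i}+(n-1)+\norm I .
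\end{equation}
We add \eqref{extentsplit} and \eqref{sizesplit}, recall that $mM+1=A-1$, and
use \eqref{key} for each $G_i$:
\begin{align*}
\norm G+\extent(\pi)
&\leq\sum_{i=1}^n\bigl(A\norm{G_i\cap E}-(A-1)\bigr)+(A-1)(n-1)\\
&\leq A\norm{G\cap E}-(A-1).\qedhere
\end{align*}
\end{proof}

\subsection{The Peierls estimate}

Let $N$ be the number of points $u\in\ent^{d+1}$ with $\dnorm u_1\leq\rho$,
and set
\[
C=(2N)^{2A},\qquad c=\frac1{A\rho}.
\]

\begin{proposition}\label{prop:cluster}
Let $W$ and $E$ be random subsets of $\ent^{d+1}$. Suppose that $W$ is bounded
below in time and is explained by $E$. Suppose also that
$\prob(F\subseteq E)\leq K\alpha^{\norm F}$ for every finite set $F$, where
$0\leq\alpha\leq1/(2C)$. Then, for all $a\in\ent^{d+1}$ and $r\geq0$,
\[
\prob\bigl(\text{a path in $W$ joins $a$ to a point at distance at least
$r$}\bigr)\leq K(C\alpha)^{cr+1}.
\]
\end{proposition}

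\begin{proof}
Suppose that such a path joins $a$ to $b$. Add to it the parents of its points
outside $E$, then the parents of the new points outside $E$, and so on. As $W$
is bounded below in time, this produces a finite connected set explained by
$E$. The tuples $(a,b,\dotsc,b)$ and $(b,a,\dotsc,a)$ have the opposite
extents $\pm L_1(a-b)$. We apply Lemma~\ref{lemma:key} to one whose extent is
non-negative. Since $m\geq2$, we obtain a connected set $G$ that contains $a$
and $b$ and satisfies
\[
\norm{G\cap E}=s+1,\qquad\norm G\leq As+1
\]
for some integer $s\geq0$. In particular $r\leq\rho(\norm G-1)\leq\rho As$,
that is, $s\geq cr$.

By going around a spanning tree of $G$, and standing still at the end if
necessary, we can visit all of $G$ with a walk that starts at $a$ and makes
exactly $2As$ steps of length at most $\rho$. There are $N^{2As}$ such walks,
and the range of each has at most $2^{2As+1}$ subsets. Thus $G\cap E$ belongs
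to a deterministic family of at most $2C^s$ sets with $s+1$ points each. The
probability in question is therefore at most
\[
\sum_{s\geq cr}2C^sK\alpha^{s+1}\leq4K\alpha\,(C\alpha)^{cr}
\leq K(C\alpha)^{cr+1}.\qedhere
\]
\end{proof}

\section{Exponential convergence to equilibrium}\label{sec:exp}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Take $\epsilon_*=1/(4C)$ and $\sigma=2^{-c}$. Let $\theta_v$,
$v\in\ent^{d+1}$, be independent and uniform on $[0,1)$, and let $\xi$ be an
independent configuration with law $\mu$. Fix $j\in\nat$. We run two copies of
the PCA: a process $\omega$ started from $\xi$ at time $0$, and a process
$\eta$ started from `zeros' everywhere at time $-j$. After their starting
times, they follow the rules
\[
\omega_v=1\iff\theta_v<p(1\mid\omega_{U(v)}),\qquad
\eta_v=1\iff\theta_v<p(1\mid\eta_{U(v)}).
\]
Their configurations $\omega^n$ and $\eta^n$ at time $n\geq0$ have the laws
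$T^n\mu$ and $T^{n+j}\dzero$.

Let $W$ be the set of points where at least one of the two processes is
defined and equal to $1$, and let
\[
E=\{v\mid\theta_v<\epsilon\}\cup\{(x,0)\mid\xi_x=1\}.
\]
If $\omega_v=1$ and $v\notin E$, then $v$ is later than the starting time of
$\omega$ and $p(1\mid\omega_{U(v)})>\theta_v\geq\epsilon$. The Bounded-noise
assumption then forces $\varphi(\omega_{U(v)})=1$. The same holds for $\eta$,
so $W$ is explained by $E$. For every finite set $F$, summing over the subset
$F'$ of $F$ that lies in $\{(x,0)\mid\xi_x=1\}$ gives
\[
\prob(F\subseteq E)\leq\sum_{F'\subseteq F}
K\epsilon'^{\,\norm{F'}}\epsilon^{\norm{F\setminus F'}}
=K(\epsilon+\epsilon')^{\norm F}.
\]
Hence Proposition~\ref{prop:cluster} applies with $\alpha=\epsilon+\epsilon'$.

If the two processes differ at a point $v$ with positive time coordinate,
they differ at some point of $U(v)$, because they use the same $\theta_v$. A
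disagreement at $(x,n)$ is thus joined to time $0$ by a path of
disagreements. All points of this path belong to $W$, and its ends are at
distance at least $n$. Consequently,
\[
\prob(\omega^n_x\neq\eta^n_x)\leq K\sigma^n\quad\text{for all }x\in\ent^d .
\]
Changing the sites of disagreement one at a time and using the continuity of
$f$, we obtain
\begin{equation}\label{coupling}
\norm{T^n\mu(f)-T^{n+j}\dzero(f)}
\leq\esp\,\norm{f(\omega^n)-f(\eta^n)}\leq K\dnorm f\,\sigma^n ,
\end{equation}
uniformly in $j$.

With $\mu=\dzero$, this shows that $T^n\dzero(f)$ is a Cauchy sequence for
every $f$ that depends on finitely many sites. As $X$ is compact, $T^n\dzero$
converges weakly to a probability measure $\muinv$, which is invariant because
$T$ preserves $\mathcal C(X)$. Letting $j\to\infty$ in \eqref{coupling} proves
the theorem.
\end{proof}

\section{Exponential decay of correlations}\label{sec:decay}

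\begin{proof}[Proof of Corollary~\ref{cor:decay}]
We use the coupling of Section~\ref{sec:exp} with $\mu=\dzero$ and $K=1$.

\emph{In space.} Let $n=\lfloor D/(2\rho)\rfloor$. The state $\omega^n_x$
depends only on the variables $\theta_{(y,t)}$ with $\dnorm{y-x}_1<n\rho$, so
$T^n\dzero(fg)=T^n\dzero(f)\,T^n\dzero(g)$. Put
$H=\dnorm f\norm g_\infty+\norm f_\infty\dnorm g$ and note that
$\dnorm{fg}\leq H$. Theorem~\ref{thm:exp}, applied to $fg$, $f$ and $g$,
gives
\[
\norm{\muinv(fg)-\muinv(f)\muinv(g)}\leq2H\sigma^n
\leq2H\sigma^{D/(2\rho)-1}.
\]

\emph{In time.} The configuration $\omega^n$ depends only on the variables
$\theta_v$ at positive times, so it is independent of $\eta^0$. Therefore
\[
T^j\dzero(f\,T^ng)-T^j\dzero(f)\,T^{n+j}\dzero(g)
=\esp\Bigl[\bigl(f(\eta^0)-\esp f(\eta^0)\bigr)
\bigl(g(\eta^n)-g(\omega^n)\bigr)\Bigr].
\]
By \eqref{coupling}, the absolute value of the right-hand side is at most
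$2\norm f_\infty\dnorm g\,\sigma^n$. It remains to let $j\to\infty$.

\emph{Extremality.} Let $g$ depend on finitely many sites and put
$g_n=T^ng-\muinv(g)$. The bound in time, with $f=g_n$, shows that
$\muinv(g_n^2)\leq4\norm g_\infty\dnorm g\,\sigma^n$. If $\nu$ is an invariant
probability measure with $\lambda\nu\leq\muinv$ for some $\lambda>0$, then
\[
\bigl(\nu(g)-\muinv(g)\bigr)^2=\nu(g_n)^2\leq\nu(g_n^2)
\leq\lambda^{-1}\muinv(g_n^2)\longrightarrow0 .
\]
So $\nu=\muinv$.
\end{proof}

\section{Probability of a block of cells in the minority state}
\label{sec:block}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let $W$ be the set of `ones' and let $E$ be the set of error points. There is
no `one' at time $0$, so $W$ is explained by $E$. Choose $a,b\in\Lambda$ at
distance $\diam(\Lambda)$. If $\Lambda\subseteq W$, a path in $W$ joins $a$ to
$b$. Apply Proposition~\ref{prop:cluster} with $K=1$, $\alpha=\epsilon$ and
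$r=\diam(\Lambda)$.
\end{proof}

\begin{rmk}
The bound is uniform in time. For $\epsilon<\epsilon_*$, it therefore holds
also for $\muinv$ and all finite, nonempty and connected sets
$\Lambda\subset\ent^d$.
\end{rmk}

\section*{Conclusion}

\subsubsection*{Contribution}

The two main theorems of \cite{Po13} both follow from one estimate on the
radius of a space-time cluster of `ones'. Its only combinatorial input, apart
from counting walks, is the induction in Lemma~\ref{lemma:key}. Deleting a
single point leaves components that are all attached to that point, and this
is why no classes, forests or routing of poles are needed.

\subsubsection*{Open questions}

\begin{itemize}
\item We have not optimized the constants. In particular, for the
North-East-Center model our value of $c$ is smaller than the value $1/2$
found in \cite[Chapter~4]{Po13}. Can the induction be tuned to give
competitive bounds on the critical noise?
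\item For the models of \cite{FeTo03} in dimension $d\geq3$, the lower bound
on the probability of a ball of `ones' with radius $R$ has an exponent of
order $R^{d-1}$, whereas Theorem~\ref{thm:block} gives an exponent of order
$R$. The present method does not close this gap.
\end{itemize}

\end{document}
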